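\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\CoCone}{\operatorname{CoCone}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\Ab}{\mathit{Ab}}
\newcommand{\ra}{\rightarrowtail}
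\newcommand{\ta}{\twoheadrightarrow}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\oB}{\overline{\B}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\svecv}[2]{\left(\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right)}
\newcommand{\svech}[2]{\left(\begin{smallmatrix} #1 & #2 \end{smallmatrix}\right)}

\begin{document}

\title[Hearts of extension-closed subcategories]{Hearts of extension-closed subcategories of extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Nakaoka attached an abelian heart and a cohomological functor to each cotorsion pair on an extriangulated category $\B$. We extend this to every extension-closed subcategory $\N\subseteq\B$, by proving that the universal cohomological functor vanishing on $\N$ kills only the morphisms which factor through $\N$. If $\B=\Cone(\N,\N)=\CoCone(\N,\N)$, its target is the localization of $\B/[\N]$ at the regular morphisms, and the hearts of cotorsion pairs are special cases. For hearts of finite length without simple projectives or injectives, we show that this condition is also necessary. Finally, we describe the heart of any cotorsion pair by coherent functors, without assuming enough projectives.
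\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

A $t$-structure \cite{BBD} and a cluster tilting subcategory \cite{KZ} each produce an abelian category out of a triangulated one, together with a cohomological functor. Both are instances of the {\it heart} of a cotorsion pair, due to Nakaoka and Abe--Nakaoka \cite{N,AN} for triangulated categories and to Liu \cite{L1,L2} for exact categories. Liu and Nakaoka \cite{LN} carried the construction over to an extriangulated category $\B$ in the sense of \cite{NP}. Their theorem says that the heart of a cotorsion pair $(\U,\V)$ is abelian, and receives a cohomological functor from $\B$ whose kernel is $\add(\U\ast\V)$. They also found that this kernel determines the heart. One may therefore ask which subcategories can take its place.

Much is known when $\B$ is triangulated. Bondarko and Sosnilo \cite{BS} proved that every subcategory $\N$ closed under extensions and direct summands is the kernel of a cohomological functor, and Krause \cite{K} studied the ideals which are such kernels. Ogawa \cite[Theorem A]{O2} constructed a localization of $\B$ with respect to $\N$, and showed, for functorially finite $\N$, that it is abelian when $\B=\Cone(\N,\N)$. For a weakly idempotent complete extriangulated category, Mochizuki and Ogawa \cite{MO} constructed an extriangulated subquotient by $\N$, which need not be abelian, and interpreted the heart of a cotorsion pair in this way. In other directions, which we do not pursue, hearts of twin cotorsion pairs are now known to be quasi-abelian \cite{LYZ}, and hearts of $n$-cotorsion pairs on triangulated categories have been defined in \cite{MNO}.

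This article answers the question for all extriangulated categories. We assume neither weak idempotent completeness, nor an enhancement, nor the existence of projectives or injectives. The facts we need are collected at the end of this section.

In section \ref{Sec_Heart}, we define the {\it heart} $\A_{\N}$ of an extension-closed subcategory $\N$ as the target of the universal cohomological functor $H$ vanishing on $\N$. Its existence is formal, and the problem is to see that it does not collapse. We prove that $H(f)=0$ holds only if $f$ factors through $\N$. In fact we characterize all the ideals which are kernels of cohomological functors (Theorem \ref{ThmKer}). The proof in \cite{BS} takes cones of arbitrary morphisms, which are not available here, so we work with functors instead of objects.

In section \ref{Sec_Ample}, we call $\N$ {\it ample} if $\B=\Cone(\N,\N)=\CoCone(\N,\N)$. This is what is left of the definition of a cotorsion pair when orthogonality is dropped. We show that the heart of an ample subcategory is a category of fractions of $\B/[\N]$ (Theorem \ref{ThmLoc}). The case $\N=\U\ast\V$ gives back the theorem of Liu and Nakaoka, together with a universal property (Theorem \ref{ThmLN}). Even in an abelian category, ample subcategories give hearts which no cotorsion pair gives (Example \ref{ExQ}).

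Section \ref{Sec_Length} is about the converse. For hearts of finite length, we determine exactly when every object of $\A_{\N}$ is a direct summand of some $H(X)$ (Theorem \ref{ThmConv}). If such a heart has no simple projectives or injectives, it follows that $H$ is a localization if and only if $\add\N$ is ample (Corollary \ref{CorConv}).

In section \ref{Sec_Coh}, for any cotorsion pair $(\U,\V)$, we identify $\A_{\V}$ with a category of coherent functors on $\U$ (Theorem \ref{ThmCoh}), of which the heart of $(\U,\V)$ is an explicit Serre quotient (Corollary \ref{CorCoh}). The description in \cite[Proposition 4.15]{LN} requires that $\B$ has enough projectives and that the coheart and the kernel form a cotorsion pair. Ours requires neither.

\bigskip

Throughout, $(\B,\EE,\mathfrak s)$ is an extriangulated category, for which we use the notation and the axioms (ET1)--(ET4)$^{\op}$ of \cite{NP,LN}. We take $\B$ to be essentially small, enlarging the universe if necessary. Functors are additive. Subcategories are full, additive and closed under isomorphisms. A direct summand means a retract, and $\add$ is the closure under retracts. The ideal of morphisms factoring through objects of $\N$ is written $[\N]$.

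For subcategories $\mathcal X$ and $\mathcal Y$, an object $B$ lies in $\mathcal X\ast\mathcal Y$, in $\Cone(\mathcal X,\mathcal Y)$, or in $\CoCone(\mathcal X,\mathcal Y)$ if there is a conflation
\[ X\ra B\ta Y,\qquad X\ra Y\ta B,\qquad\text{or}\qquad B\ra X\ta Y \]
respectively, with $X\in\mathcal X$ and $Y\in\mathcal Y$. A functor $F$ from $\B$ to an abelian category is {\it cohomological} if $F(A)\to F(B)\to F(C)$ is exact for each conflation $A\ra B\ta C$.

In the next three facts, $A\xrightarrow{x}B\xrightarrow{y}C\overset{\delta}{\dashrightarrow}$ is an $\EE$-triangle.

\begin{fact}[{\cite[Propositions 3.3, 3.11]{NP}}]\label{FactEx}
The sequence
\[ \B(-,A)\to\B(-,B)\to\B(-,C)\xrightarrow{c\mapsto c^{\ast}\delta}\EE(-,A)\to\EE(-,B)\to\EE(-,C) \]
is exact, and so is its dual.
\end{fact}

\begin{fact}[{\cite[Proposition 3.15]{NP}}]\label{FactNP}
For any conflation $A_1\ra B_1\overset{y_1}{\ta}C$, there are an $\EE$-triangle $A\xrightarrow{m}M\xrightarrow{e}B_1\overset{y_1^{\ast}\delta}{\dashrightarrow}$ and a conflation $A_1\ra M\overset{e_1}{\ta}B$ such that $ye_1=y_1e$ and $e_1m=x$. The dual also holds.
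\end{fact}

\begin{fact}[{\cite[Proposition 1.20]{LN} and its dual}]\label{FactPO}
$\ $
\begin{enumerate}
\item Let $a\in\B(A,A')$, and let $A'\xrightarrow{x'}B'\xrightarrow{y'}C$ realize $a_{\ast}\delta$. There is $h\in\B(B,B')$ with $hx=x'a$ and $y'h=y$, such that
\[ A\xrightarrow{\svecv{-a}{x}}A'\oplus B\xrightarrow{\svech{x'}{h}}B' \]
realizes $y'^{\ast}\delta$. We call these data the {\it push-out} along $a$.
\item Let $c\in\B(C',C)$, and let $A\xrightarrow{x'}B'\xrightarrow{y'}C'$ realize $c^{\ast}\delta$. There is $h\in\B(B',B)$ with $hx'=x$ and $yh=cy'$, such that
\[ B'\xrightarrow{\svecv{-y'}{h}}C'\oplus B\xrightarrow{\svech{c}{y}}C \]
is a conflation. We call these data the {\it pull-back} along $c$.
\end{enumerate}
\end{fact}

By a {\it module} we mean a covariant functor $M\colon\B\to\Ab$, and we write $fm$ for $M(f)(m)$.

\begin{rem}\label{RemWeak}
We will often use the following consequences of Fact \ref{FactPO}.
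\begin{enumerate}
\item In a push-out, a morphism $g\colon B\to Y$ factors through $h$ as soon as $gx$ factors through $a$.
\item In a pull-back, let $E$ be a cohomological module. If $b\in E(B)$ satisfies $yb\in cE(C')$, then $b\in hE(B')$.
\end{enumerate}
\end{rem}

\begin{fact}[{\cite[Theorem 4.1]{F2}, \cite{A}}]\label{FactFree}
There are an essentially small abelian category $\mathrm{Ab}(\B)$ and a functor $\iota\colon\B\to\mathrm{Ab}(\B)$ such that, for each abelian category $\A$, composition with $\iota$ is an equivalence from the category of exact functors $\mathrm{Ab}(\B)\to\A$ to the category of functors $\B\to\A$. Every object of $\mathrm{Ab}(\B)$ is isomorphic to $\Ker\iota(f)/(\Ker\iota(f)\cap\Im\iota(e))$ for some morphisms $W\xrightarrow{e}X\xrightarrow{f}Y$ in $\B$.
\end{fact}

\section{Hearts of extension-closed subcategories}\label{Sec_Heart}

\subsection{Saturated ideals}

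A {\it sieve} on $Y\in\B$ is an additive subfunctor $J\subseteq\B(-,Y)$. For a module $M$ we put
\[ JM=\{ jm\mid X\in\B,\ j\in J(X),\ m\in M(X)\}. \]
This is a subgroup of $M(Y)$, because $\B$ has finite direct sums. An ideal $I$ of $\B$ gives sieves $I_Y=I(-,Y)$, and the groups $I_YM$ form a submodule $IM\subseteq M$. Only the sieves $I_Y$ are needed for Theorem \ref{ThmKer}, but others will be used in section \ref{Sec_Length}.

\begin{defn}\label{DefSat}
Let $I$ be an ideal. A sieve $J$ on $Y$ is {\it $I$-saturated} if $I_Y\subseteq J$ and if
\[ yf\in I\ \text{ and }\ gx\in J\quad\Longrightarrow\quad gf\in J \]
holds for all conflations $A\overset{x}{\ra}B\overset{y}{\ta}C$ and all morphisms $X\xrightarrow{f}B\xrightarrow{g}Y$. The ideal $I$ is {\it saturated} if $I_Y$ is $I$-saturated for every $Y$.
\end{defn}

Being saturated is a self-dual condition. The word is borrowed from \cite{K}, where it names a related condition in triangulated categories.

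\begin{lem}\label{LemSat}
The following ideals are saturated.
\begin{enumerate}
\item The ideal $\{f\mid F(f)=0\}$, for a cohomological functor $F$.
\item The ideal $[\N]$, for an extension-closed subcategory $\N$.
\end{enumerate}
\end{lem}
\begin{proof}
We keep the notation of Definition \ref{DefSat}.

(1) We have $\Im F(f)\subseteq\Ker F(y)=\Im F(x)\subseteq\Ker F(g)$.

(2) Suppose that $yf$ factors through $c\colon N_0\to C$ and $gx$ factors through $u\colon A\to N_1$, where $N_0,N_1\in\N$. The pull-back along $c$ gives a conflation $A\overset{x'}{\ra}B'\ta N_0$ and $h\colon B'\to B$. By Remark \ref{RemWeak} (2) for $E=\B(X,-)$, the morphism $f$ factors through $h$. Pushing the new conflation out along $u$, we get $N_1\ra B''\ta N_0$, so that $B''\in\N$. Since $ghx'=gx$ factors through $u$, Remark \ref{RemWeak} (1) shows that $gh$ factors through $B''$. Hence so does $gf$.
\end{proof}

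To find cohomological modules annihilated by $I$, we will alternately divide by $I$ and restore exactness. The following property ensures that nothing more is lost along the way.

\begin{defn}
Let $J$ be a sieve on $Y$. A module $M$ is {\it $J$-separated} if
\[ yb=0\ \text{ and }\ gx\in J\quad\Longrightarrow\quad gb\in JM \]
holds for all conflations $A\overset{x}{\ra}B\overset{y}{\ta}C$, all $b\in M(B)$ and all $g\in\B(B,Y)$.
\end{defn}

A cohomological module is $J$-separated for every $J$, since $yb=0$ implies $b\in xM(A)$.

\begin{lem}\label{LemQuot}
Let $E$ be a cohomological module, $J$ an $I$-saturated sieve on $Y$, and $A\overset{x}{\ra}B\overset{y}{\ta}C$ a conflation. If $b\in E(B)$ and $g\in\B(B,Y)$ satisfy $yb\in IE$ and $gx\in J$, then $gb\in JE$. In particular, $E/IE$ is $J$-separated.
\end{lem}
\begin{proof}
Choose $c\in I(C',C)$ with $yb\in cE(C')$, and take the pull-back along $c$. By Remark \ref{RemWeak} (2), we have $b=hb'$ for some $b'\in E(B')$. From $yh=cy'\in I$ and $gx\in J$ we get $gh\in J$. Thus $gb=(gh)b'\in JE$.
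\end{proof}

\begin{lem}\label{LemHull}
Every module $M$ is contained in a cohomological module $E$ such that $M(Y)\cap JE=JM$ whenever $J$ is a sieve on $Y$ for which $M$ is $J$-separated.
\end{lem}
\begin{proof}
Embed $M$ in an injective module $Q$. For each conflation $A\ra B\ta C$, the sequence $\B(C,-)\to\B(B,-)\to\B(A,-)$ is exact, so $Q$ is cohomological by Yoneda's lemma. Put
\[ E(A)=\{ e\in Q(A)\mid xe\in M(B)\ \text{for some inflation}\ x\colon A\to B\}. \]
This contains $M(A)$. Let $e\in E(A)$ and $x$ be as displayed. For $a\colon A\to A'$, the push-out along $a$ gives $x'ae=hxe\in M(B')$, and hence $ae\in E(A')$. In particular, a second element $e_1\in E(A)$ satisfies $xe_1\in E(B)$, so $x_1xe_1$ lies in $M$ for some inflation $x_1$. The composite $x_1x$ is an inflation by (ET4), and it sends $e-e_1$ into $M$. Therefore $E$ is a submodule of $Q$.

Let $A\overset{x}{\ra}B\overset{y}{\ta}C$ be a conflation, and let $b\in E(B)$ satisfy $yb=0$. Then $b=xe$ for some $e\in Q(A)$. If an inflation $x_1$ sends $b$ into $M$, then $x_1x$ sends $e$ into $M$. So $e\in E(A)$, and $E$ is cohomological.

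Suppose now that $M$ is $J$-separated, and that $je\in M(Y)$ for some $j\in J(A)$ and $e\in E(A)$. Take an inflation $x\colon A\to B$ with $xe\in M(B)$. By Fact \ref{FactPO} (1), there is a conflation
\[ A\xrightarrow{\svecv{j}{x}}Y\oplus B\xrightarrow{\ z\ }B'. \]
The element $b=\svecv{j}{x}e$ lies in $M(Y\oplus B)$ and satisfies $zb=0$. The projection $g\colon Y\oplus B\to Y$ satisfies $g\svecv{j}{x}=j\in J$. Hence $je=gb\in JM$.
\end{proof}

\begin{prop}\label{PropG}
Let $I$ be an ideal and $M$ a module. There is a morphism $M\to G$ to a cohomological module with $IG=0$, such that
\[ M(Y)/JM\to G(Y)/JG \]
is injective whenever $J$ is an $I$-saturated sieve on $Y$ for which $M$ is $J$-separated.
\end{prop}
\begin{proof}
Put $M_0=M$. Given $M_n$, choose $M_n\subseteq E_n$ by Lemma \ref{LemHull} and put $M_{n+1}=E_n/IE_n$. Let $G$ be the colimit of
\[ M_0\to E_0\to M_1\to E_1\to\cdots. \]
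It is cohomological since each $E_n$ is, and $IG=0$ since $IM_n=0$ for $n\ge1$.

Let $J$ be as in the statement. All the $M_n$ are $J$-separated, by assumption for $n=0$ and by Lemma \ref{LemQuot} for $n\ge1$. By Lemma \ref{LemHull} and $I_Y\subseteq J$, the maps
\[ M_n(Y)/JM_n\to E_n(Y)/JE_n=M_{n+1}(Y)/JM_{n+1} \]
are injective. Their colimit is $G(Y)/JG$.
\end{proof}

\subsection{Kernel of the functor to the heart}

For triangulated categories, Serre quotients like the following one appear in \cite{Be,K,BS}.

\begin{defn}\label{DefHeart}
For an ideal $I$, let $\A_I$ be the quotient of $\mathrm{Ab}(\B)$ by the Serre subcategory generated by the objects $\Im\iota(f)$ for $f\in I$, and $\Ker\iota(y)/\Im\iota(x)$ for all conflations $A\overset{x}{\ra}B\overset{y}{\ta}C$. Let $H_I\colon\B\to\A_I$ be the induced functor.

For an extension-closed subcategory $\N$, we call $\A_{\N}=\A_{[\N]}$ the {\it heart} of $\N$, and write $H=H_{\N}=H_{[\N]}$.
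\end{defn}

\begin{rem}\label{RemUniv}
The category $\A_I$ is abelian, and $H_I$ is cohomological and annihilates $I$. By Fact \ref{FactFree}, composition with $H_I$ is an equivalence from the category of exact functors $\A_I\to\A$ to the category of cohomological functors $\B\to\A$ annihilating $I$. We refer to this as the {\it universal property}. It shows also that the heart of $\N^{\op}\subseteq\B^{\op}$ is $\A_{\N}^{\op}$.
\end{rem}

\begin{thm}\label{ThmKer}
The following hold in any extriangulated category $\B$.
\begin{enumerate}
\item An ideal $I$ equals $\{f\mid F(f)=0\}$ for some cohomological functor $F$ if and only if it is saturated. In that case one can take $F=H_I$.
\item Let $\N$ be extension-closed. Then $H_{\N}(f)=0$ if and only if $f$ factors through an object of $\N$. In particular, $H_{\N}(X)=0$ if and only if $X\in\add\N$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Necessity is Lemma \ref{LemSat} (1). Let $I$ be saturated, and let $f\colon X\to Y$ lie outside $I$. Apply Proposition \ref{PropG} to the cohomological module $M=\B(X,-)$ and to $J=I_Y$. We have $JM=I(X,Y)$ and $JG=0$, so $\B(X,Y)/I(X,Y)\to G(Y)$ is injective. Thus $G(f)$ does not kill the image of $\id_X$ in $G(X)$. As $G$ factors through $H_I$, we get $H_I(f)\ne0$.

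(2) Combine (1) with Lemma \ref{LemSat} (2).
\end{proof}

The second part of the next corollary extends \cite[Proposition 3.12]{LN}.

\begin{cor}\label{CorKer}
$\ $
\begin{enumerate}
\item A subcategory of $\B$ is the kernel of a cohomological functor if and only if it is closed under extensions and direct summands.
\item For extension-closed $\N$ and $\N'$, there is an equivalence $\Phi\colon\A_{\N}\to\A_{\N'}$ with $\Phi H_{\N}\cong H_{\N'}$ if and only if $\add\N=\add\N'$.
\end{enumerate}
\end{cor}
\begin{proof}
Both follow from Theorem \ref{ThmKer} (2) and the equality $[\N]=[\add\N]$.
\end{proof}

\section{Hearts of ample subcategories}\label{Sec_Ample}

Let $\N\subseteq\B$ be extension-closed. We call $t\colon Z\to Y$ an {\it $\N$-deflation} if there is a conflation $N\ra Z\overset{t}{\ta}Y$ with $N\in\N$, and define {\it $\N$-inflations} dually. The $\N$-deflations are stable under pull-back, and under composition by (ET4)$^{\op}$. A cohomological functor vanishing on $\N$ sends $\N$-deflations to monomorphisms and $\N$-inflations to epimorphisms.

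\subsection{The heart is a localization}

\begin{defn}
An extension-closed subcategory $\N$ is {\it ample} if
\[ \B=\Cone(\N,\N)=\CoCone(\N,\N). \]
\end{defn}

\begin{lem}\label{LemPB}
Let $f\colon X\to Y$ be a morphism in $\B$.
\begin{enumerate}
\item Let $t\colon Z\to Y$ be an $\N$-deflation, and let $t'\colon X'\to X$ and $h\colon X'\to Z$ be given by its pull-back along $f$. Then $H$ sends the square $ft'=th$ to a pull-back square in $\A_{\N}$.
\item If $Y\in\Cone(\N,\N)$, there is $k\colon K\to X$ such that $H(k)$ is a kernel of $H(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Fact \ref{FactPO} (2), the sequence $H(X')\to H(X)\oplus H(Z)\to H(Y)$ is exact. Its first morphism is monic since $H(t')$ is. This proves (1), and (2) is the case $Z\in\N$.
\end{proof}

Put $\oB=\B/[\N]$, and let $\Sigma$ be the class of {\it regular} morphisms of $\oB$, that is, those which are both monic and epic. The idea of inverting these to obtain an abelian category comes from \cite{R} and \cite{BM}. For the triangulated case of the next theorem, see \cite{O2}.

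\begin{thm}\label{ThmLoc}
If $\N$ is ample, then $\Sigma$ admits a calculus of left and right fractions, and $H$ induces an equivalence
\[ \oB[\Sigma^{-1}]\overset{\simeq}{\longrightarrow}\A_{\N}. \]
In particular, $\oB[\Sigma^{-1}]$ is abelian and $H$ is essentially surjective.
\end{thm}
\begin{proof}
By Theorem \ref{ThmKer}, $H$ induces a faithful functor on $\oB$. So $\overline s$ is regular if $H(s)$ is invertible. Conversely, if $\overline s$ is monic and $H(k)$ is a kernel of $H(s)$, then $\overline{sk}=0$ gives $\overline k=0$, so $H(s)$ is monic. Together with the dual, this shows that $\overline s\in\Sigma$ if and only if $H(s)$ is invertible.

We next observe the following.
\begin{itemize}
\item[$(\ast)$] Let $f\colon X\to Y$ and $g\colon Z\to Y$ be such that $H(f)$ is monic and $H(g)$ factors through $H(f)$. Then $\overline{gs}=\overline{fu}$ for some $u$ and some $\overline s\in\Sigma$.
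\end{itemize}
Indeed, Lemma \ref{LemPB} (2) for $\svech{g}{-f}$ gives $\svecv{s}{u}\colon Z'\to Z\oplus X$ such that $H(s)$ is the pull-back of $H(f)$ along $H(g)$. This is invertible, and $\overline{gs}=\overline{fu}$ by faithfulness.

For $\overline f\in\Sigma$, statement $(\ast)$ is the Ore condition. The cancellation condition is trivial for regular morphisms. By duality, $\Sigma$ admits both calculi of fractions. Put $\mathcal L=\oB[\Sigma^{-1}]$, and factor $H$ as $\B\xrightarrow{Q}\mathcal L\xrightarrow{\Phi}\A_{\N}$. The category $\mathcal L$ is additive, and its morphisms have the form $Q(f)Q(s)^{-1}$. Hence $\Phi$ is faithful and reflects isomorphisms.

Let $H(k)$ be a kernel of $H(f)$. Since $\Phi$ is faithful, $Q(k)$ is monic and $Q(f)Q(k)=0$. If $Q(f)Q(g)Q(s)^{-1}=0$, then $H(g)$ factors through $H(k)$, so $Q(g)$ factors through $Q(k)$ by $(\ast)$. Thus $Q(k)$ is a kernel of $Q(f)$. With the dual argument, we see that $\mathcal L$ has kernels and cokernels, and that $\Phi$ preserves them. As $\Phi$ reflects isomorphisms, the morphism from the coimage to the image is always invertible in $\mathcal L$. So $\mathcal L$ is abelian.

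The faithful exact functor $\Phi$ reflects exactness, so $Q$ is cohomological. The universal property gives an exact functor $\Psi\colon\A_{\N}\to\mathcal L$ with $\Psi H\cong Q$. From $\Phi\Psi H\cong H$ we get $\Phi\Psi\cong\id$, again by the universal property. From $\Psi\Phi Q\cong Q$ we get $\Psi\Phi\cong\id$, by that of the localization.
\end{proof}

\subsection{Relation with cotorsion pairs}

A {\it cotorsion pair} $(\U,\V)$ consists of subcategories closed under direct summands, such that $\EE(\U,\V)=0$ and $\B=\Cone(\V,\U)=\CoCone(\V,\U)$. Both subcategories are then extension-closed. Following \cite{LN}, put
\[ \W=\U\cap\V,\quad \B^+=\Cone(\V,\W),\quad \B^-=\CoCone(\W,\U),\quad \h=\B^+\cap\B^-. \]
The heart of $(\U,\V)$ is $\underline\h=\h/[\W]$. We will use only the following properties of reflections, which do not depend on $\underline\h$ being abelian.

\begin{fact}[{\cite[Lemma 2.9 and \S2.1]{LN}}]\label{FactRef}
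If $A\ra B\ta U$ is a conflation with $A\in\B^-$ and $U\in\U$, then $B\in\B^-$. Every $X\in\B$ admits a conflation $X\overset{p_X}{\ra}X^+\ta U$ with $X^+\in\B^+$ and $U\in\U$, with these properties.
\begin{enumerate}
\item It is a push-out of a conflation $U_X\ra W\ta U$ with $U_X\in\U$, $W\in\W$.
\item Each morphism from $X$ to an object of $\B^+$ factors through $p_X$, uniquely modulo $[\W]$.
\item If $p_X\in[\W]$, then $X\in\U$.
\end{enumerate}
Dually, there is $m_X\colon X^-\to X$ with $X^-\in\B^-$.
\end{fact}

In particular $(X^-)^+\in\h$. The functor $\B\to\underline\h$ of \cite{LN} is $X\mapsto(X^-)^+$, up to isomorphism.

\begin{lem}\label{LemUV}
The subcategory $\N=\U\ast\V$ is ample. If $X\in\B^-$ and $Y\in\B^+$, then $[\N](X,Y)=[\W](X,Y)$.
\end{lem}
\begin{proof}
The operation $\ast$ is associative by (ET4) and (ET4)$^{\op}$, and $\V\ast\U\subseteq\U\ast\V$ because $\EE(\U,\V)=0$. Hence $\N\ast\N\subseteq\U\ast\U\ast\V\ast\V=\N$. Since $\N$ contains $\U$ and $\V$, it is ample.

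Let $f$ be a composite $X\xrightarrow{a}N\xrightarrow{b}Y$, where $U_0\ra N\overset{v}{\ta}V_0$ is a conflation with $U_0\in\U$, $V_0\in\V$. Take $\EE$-triangles
\[ X\to W^X\to U^X\dashrightarrow,\qquad V_Y\to W_Y\to Y\overset{\lambda}{\dashrightarrow} \]
as in the definitions of $\B^-$ and $\B^+$. Since $\EE(U_0,V_Y)=0$, we have $b^{\ast}\lambda=v^{\ast}\lambda'$ for some $\lambda'\in\EE(V_0,V_Y)$. Since $\EE(U^X,V_0)=0$, the morphism $va$ factors through $W^X$. Now $\EE(W^X,V_Y)=0$ gives $f^{\ast}\lambda=(va)^{\ast}\lambda'=0$, so $f$ factors through $W_Y$.
\end{proof}

\begin{thm}\label{ThmLN}
Let $(\U,\V)$ be a cotorsion pair, and put $\N=\U\ast\V$. Then $H$ restricts to an equivalence $\underline\h\simeq\A_{\N}$, which identifies $X\mapsto(X^-)^+$ with $H$. Consequently $\underline\h$ is abelian, and $\B\to\underline\h$ is the universal cohomological functor vanishing on $\U$ and $\V$.
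\end{thm}
\begin{proof}
The morphism $H(p_X)$ is epic since $p_X$ is an $\N$-inflation. It is monic because Facts \ref{FactRef} (1) and \ref{FactPO} (1) give a conflation $U_X\ra X\oplus W\ta X^+$ whose deflation restricts to $p_X$. Dually $H(m_X)$ is invertible. Thus $H(X)\cong H((X^-)^+)$ naturally in $X$, and $\underline\h\to\A_{\N}$ is essentially surjective. It is faithful by Theorem \ref{ThmKer} and Lemma \ref{LemUV}.

For fullness, let $X,Y\in\h$. By Theorem \ref{ThmLoc}, a morphism $H(X)\to H(Y)$ has the form $H(g)H(s)^{-1}$, with $s\colon Z\to X$ and $g\colon Z\to Y$. Composing $s$ and $g$ with $m_Z$ and then factoring through $p_{Z^-}$, we may assume $Z\in\h$. It is enough to find $r\colon X\to Z$ with $H(r)=H(s)^{-1}$.

Take a conflation $Z\overset{w}{\ra}W^Z\ta U^Z$ with $W^Z\in\W$, $U^Z\in\U$. Its push-out along $s$ gives a conflation $X\ra C\ta U^Z$ and an $\EE$-triangle
\[ Z\xrightarrow{s'=\svecv{-s}{w}}X\oplus W^Z\to C\overset{\delta}{\dashrightarrow}. \]
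By the former, $C\in\B^-$ and $H(X)\to H(C)$ is epic. By the latter, this morphism is zero. Hence $H(C)=0$. Theorem \ref{ThmKer} and Lemma \ref{LemUV} give $p_C\in[\W]$, so $C\in\U$.

Next take a conflation $V\ra W'\ta X\oplus W^Z$ with $V\in\V$, $W'\in\W$. By (ET4)$^{\op}$, there are an $\EE$-triangle $K\to W'\to C\overset{\delta'}{\dashrightarrow}$ and $k\colon K\to Z$ such that $k_{\ast}\delta'=\delta$ and $s'k$ factors through $W'$. Then $K\in\B^-$ and $H(k)=0$, so $k\in[\W]$ as before. Since $\EE(C,\W)=0$, we get $\delta=0$. Thus $s'$ has a retraction $\svech{-r}{r'}$, and $H(r)=H(s)^{-1}$.
\end{proof}

Theorems \ref{ThmKer} and \ref{ThmLN} contain \cite[Theorems 3.2, 3.5 and Corollary 3.8]{LN}.

\subsection{Serre subcategories of the heart}

We write $\langle\mathcal S\rangle$ for the Serre subcategory generated by a class of objects $\mathcal S$.

\begin{prop}\label{PropSerre}
Let $\N$ be extension-closed.
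\begin{enumerate}
\item If $\N'$ is the smallest extension-closed subcategory containing $\N$ and a class of objects $\mathcal X$, then $\A_{\N'}\simeq\A_{\N}/\langle H(\mathcal X)\rangle$, compatibly with the functors from $\B$.
\item If $\N$ is ample, then $\mathcal S\mapsto H^{-1}(\mathcal S)$ is a bijection from the Serre subcategories of $\A_{\N}$ to the subcategories $\N'\supseteq\N$ closed under extensions and direct summands.
\end{enumerate}
\end{prop}
\begin{proof}
The two categories in (1) have the same universal property. In (2), $H^{-1}(\mathcal S)$ has the stated properties since $H$ is cohomological. The map is injective because $H$ is essentially surjective. It is surjective because $\N'=H^{-1}\langle H(\N')\rangle$, by (1) and Theorem \ref{ThmKer}.
\end{proof}

\begin{exm}\label{ExQ}
Let $\B$ be the abelian category of bounded complexes of finitely generated abelian groups. Let $\N$ consist of the complexes whose cohomology $h^0$ in degree zero is finite. This is the kernel of the cohomological functor $\mathbb Q\otimes h^0$.

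For $X\in\B$, take an epimorphism $P\to X$ from a contractible complex. Both the source and the kernel of the epimorphism $P\oplus\tau_{\le-1}X\to X$ have $h^0=0$. The same holds for the target and the cokernel of a monomorphism $X\to P'\oplus\tau_{\ge1}X$ formed dually. Hence $\N$ is ample.

By Theorem \ref{ThmLoc}, the induced exact functor $\A_{\N}\to\mod\mathbb Q$ kills no nonzero object, so it reflects isomorphisms. Therefore $\A_{\N}$ is a nonzero $\mathbb Q$-linear category. In the heart of a cotorsion pair on $\B$, all groups of morphisms are finitely generated. So $\A_{\N}$ is not equivalent to any such heart.
\end{exm}

\section{Hearts of finite length}\label{Sec_Length}

In this section $\N$ is closed under extensions and direct summands, and $I=[\N]$. Let $\D$ be the class of cohomological modules vanishing on $\N$. By the universal property, each $F\in\D$ extends to an exact functor $\widetilde F\colon\A_{\N}\to\Ab$, and morphisms between such modules extend as well.

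\subsection{Resolutions by cohomological modules}

\begin{lem}\label{LemEmb}
Let $M$ be a module which vanishes on $\N$ and sends $\N$-deflations to injections. Then the morphism $M\to G$ of Proposition \ref{PropG} is a monomorphism, with $G\in\D$.
\end{lem}
\begin{proof}
Since $IM=0$ and $IG=0$, it suffices to show that $M$ is $I_Y$-separated for every $Y$. Let $A\overset{x}{\ra}B\overset{y}{\ta}C$ be a conflation, let $b\in M(B)$ satisfy $yb=0$, and suppose that $gx$ factors through $u\colon A\to N$ with $N\in\N$. In the push-out along $u$, the morphism $y'$ is an $\N$-deflation and $y'hb=yb=0$, so $hb=0$. Since $g$ factors through $h$, we get $gb=0$.
\end{proof}

\begin{prop}\label{PropRes}
Let $F\in\D$, and let $K\subseteq F$ be a submodule which sends $\N$-deflations to surjections. Then there is an exact sequence
\[ 0\to K\to F\to G\to G'\qquad(G,G'\in\D). \]
\end{prop}
\begin{proof}
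The module $M=F/K$ satisfies the assumptions of Lemma \ref{LemEmb}. Let $M\subseteq G$ be the embedding given there. By the same lemma, it remains to show that $(G/M)(t)$ is injective for each $\EE$-triangle
\[ N_1\to Z\xrightarrow{t}Y\overset{\lambda}{\dashrightarrow}\qquad(N_1\in\N). \]
Define a sieve $J$ on $Y$ by
\[ J(X)=\{ g\mid g^{\ast}\lambda=w^{\ast}\mu\ \text{for some}\ N_2\in\N,\ w\in\B(X,N_2),\ \mu\in\EE(N_2,N_1)\}. \]
It contains $t$ and $I_Y$. Regard $E=\EE(-,N_1)$ as a cohomological module on $\B^{\op}$, so that $g\in J$ means $g^{\ast}\lambda\in IE$. Lemma \ref{LemQuot} for $\B^{\op}$, applied to the sieve $I(X,-)$ and the element $g^{\ast}\lambda$, says that $gx\in J$ and $yf\in I$ imply $gf\in J$. Thus $J$ is $I$-saturated.

We claim that, for any conflation $A\overset{x}{\ra}B\overset{y}{\ta}C$, any $b\in F(B)$ and any $g\colon B\to Y$,
\begin{equation}\label{Claim}
yb\in K(C)\ \text{ and }\ gx\in J\quad\Longrightarrow\quad gb\in tF(Z).
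\end{equation}
Write $x^{\ast}g^{\ast}\lambda=w^{\ast}\mu$ as in the definition of $J$, and realize $\mu$ by $N_1\xrightarrow{i}N_3\to N_2$. Then $N_3\in\N$. By the dual of Fact \ref{FactNP}, there are an $\EE$-triangle $N_3\to Z'\xrightarrow{t'}Y\overset{i_{\ast}\lambda}{\dashrightarrow}$ and a conflation $Z\overset{z}{\ra}Z'\ta N_2$ with $t'z=t$. As $F(z)$ is surjective, we have $t'F(Z')=tF(Z)$.

Since $x^{\ast}g^{\ast}i_{\ast}\lambda=w^{\ast}i_{\ast}\mu=0$, there is $\nu\in\EE(C,N_3)$ with $g^{\ast}i_{\ast}\lambda=y^{\ast}\nu$. Realize $\nu$ by $N_3\to C'\xrightarrow{s}C$. By the assumption on $K$, we have $yb\in sF(C')$. Pulling $A\ra B\ta C$ back along $s$, we get $h\colon B'\to B$ such that $yh$ factors through $s$, and $b\in hF(B')$ by Remark \ref{RemWeak} (2). Then $(gh)^{\ast}i_{\ast}\lambda=(yh)^{\ast}\nu=0$, so $gh$ factors through $t'$. Hence $gb\in t'F(Z')$, which proves \eqref{Claim}.

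Applied to the conflations $X\overset{\id}{\ra}X\ta0$, the claim gives $JM=tM(Z)$. It also shows that $M$ is $J$-separated. Now let $\xi\in G(Z)$ satisfy $t\xi\in M(Y)$. As $t\xi\in JG$, Proposition \ref{PropG} gives $t\xi\in JM=tM(Z)$. Since $G(t)$ is injective, $\xi$ lies in $M(Z)$.
\end{proof}

\begin{defn}
An object $X\in\B$ is {\it minimal} if $H(s)$ is invertible for every $\N$-deflation $s\colon X'\to X$.
\end{defn}

\begin{prop}\label{PropMin}
Let $X$ be minimal.
\begin{enumerate}
\item Every morphism $H(X)\to H(Y)$ has the form $H(g)H(s)^{-1}$, where $s$ is an $\N$-deflation onto $X$.
\item If every object of $\A_{\N}$ is a direct summand of some $H(Z)$, then every quotient of $H(X)$ is projective in $\A_{\N}$.
\end{enumerate}
\end{prop}
\begin{proof}
A left exact functor from an essentially small abelian category to $\Ab$ embeds in an exact one, namely its injective envelope \cite[\S7.1]{F1}. So we may embed $L=\A_{\N}(H(X),-)$ in an exact functor $\widetilde F$. Put $F=\widetilde FH\in\D$.

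(1) Let $K(Y)\subseteq L(H(Y))$ be the set of morphisms of the stated form. Any two $\N$-deflations onto $X$ have a common refinement by Fact \ref{FactNP}, so $K$ is a submodule of $F$. Given $H(g)H(s)^{-1}\in K(Y)$ and an $\N$-deflation $t$ onto $Y$, the pull-back of $t$ along $g$ gives $th=gt'$ with an $\N$-deflation $t'$. Then
\begin{equation}\label{Lift}
H(g)H(s)^{-1}=H(t)\circ H(h)H(st')^{-1}.
\end{equation}
Hence $K(t)$ is surjective. By Proposition \ref{PropRes}, $K$ is the kernel of a morphism $F\to G$ with $G\in\D$. The kernel of $\widetilde F\to\widetilde G$ contains $\id_{H(X)}\in K(X)$, and therefore contains the functor $L$ generated by this element. Thus $LH=K$.

(2) Let $M$ be a quotient of $H(X)$, and put $L_M=\A_{\N}(M,-)\subseteq L$. By (1) and \eqref{Lift}, every morphism $M\to H(Y)$ factors through the monomorphism $H(t)$, for each $\N$-deflation $t$ onto $Y$. So Proposition \ref{PropRes} applies to $L_MH\subseteq F$, and gives a sequence
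\[ 0\to L_M\to\widetilde F\to\widetilde G\to\widetilde{G'} \]
which is exact at every object $H(Z)$. By the assumption, it is exact at every object of $\A_{\N}$. Therefore $\widetilde F/L_M\cong\Ker(\widetilde G\to\widetilde{G'})$ is left exact.

Evaluate $0\to L_M\to\widetilde F\to\widetilde F/L_M\to0$ on a short exact sequence $0\to M_1\to M_2\to M_3\to0$. The long exact homology sequence identifies the cokernel of $L_M(M_2)\to L_M(M_3)$ with the homology of $\widetilde F/L_M$ at $M_2$, which is zero. Hence $M$ is projective.
\end{proof}

\subsection{Condition for the heart to be a localization}

We say that $\A_{\N}$ has finite length if all its objects do. In that case every $Y\in\B$ admits an $\N$-deflation $Y'\to Y$ with $Y'$ minimal: choose one for which $H(Y')$ has the least length.

\begin{thm}\label{ThmConv}
If $\A_{\N}$ has finite length, then {\rm (1)} and {\rm (2)} below are equivalent.
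\begin{enumerate}
\item Every object of $\A_{\N}$ is a direct summand of some $H(Z)$.
\item Every $Y\in\B$ admits an $\N$-deflation $Y'\to Y$ with $H(Y')$ semisimple and projective, and an $\N$-inflation $Y\to Y''$ with $H(Y'')$ semisimple and injective.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ Take $Y'$ minimal. By Proposition \ref{PropMin} (2), all quotients of $H(Y')$ are projective. So $H(Y')$ is projective and all its subobjects are direct summands. The other half is dual.

$(2)\Rightarrow(1)$ Call a subobject of $H(X)$ an {\it $H$-image} if it equals $\Im H(g)$ for some morphism $g$ in $\B$. The $H$-images are stable under finite sums and under direct images along any $H(f)$. By Lemma \ref{LemPB} (1), they are also stable under inverse images along $H(t)$, for any $\N$-deflation $t$.

Let $f\colon X\to Y$ be a morphism. Take an $\N$-deflation $Y'\to Y$ as in (2). Composing it with another one, we may assume that $Y'$ is minimal. Its pull-back along $f$ gives an $\N$-deflation $t\colon X'\to X$ and $f'\colon X'\to Y'$, and $H(t)$ identifies $\Ker H(f')$ with $\Ker H(f)$. The image of $H(f')$ is a projective direct summand of $H(Y')$. Hence there is $\varphi\colon H(Y')\to H(X')$ with $H(f')\varphi H(f')=H(f')$ and
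\begin{equation}\label{Split}
H(X')=\Ker H(f')\oplus\Im\varphi.
\end{equation}
So $\Ker H(f)$ is always a direct summand of some $H(Z)$. Dually, so is $\Cok H(f)$.

By Proposition \ref{PropMin} (1), we can write $\varphi=H(g)H(s)^{-1}$ with an $\N$-deflation $s$. In particular $\Im\varphi$ is an $H$-image. The pull-back of $s$ along $f'$ gives $sf''=f's'$ with $H(s')$ invertible, and
\[ H(s'-gf'')=(1-\varphi H(f'))H(s') \]
has image $\Ker H(f')$. Hence $\Ker H(f)$ is an $H$-image, for every $f$.

By Fact \ref{FactFree}, any $M\in\A_{\N}$ is isomorphic to $\Ker H(f)/D$ for some composable $e$ and $f$, where
\[ D=\Ker H(f)\cap\Im H(e)=H(e)(\Ker H(fe)). \]
This $D$ is an $H$-image. By \eqref{Split}, $M$ is the quotient of $H(X')$ by the $H$-image $H(t)^{-1}(D)+\Im\varphi$. So $M\cong\Cok H(h)$ for some $h$, and (1) follows.
\end{proof}

\begin{cor}\label{CorConv}
Suppose that $\A_{\N}$ has finite length, and that no simple object is projective or injective. Then these conditions are equivalent.
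\begin{enumerate}
\item $\N$ is ample.
\item $H$ induces an equivalence from some Gabriel--Zisman localization of $\oB$ to $\A_{\N}$.
\item $H$ is essentially surjective.
\item Every object of $\A_{\N}$ is a direct summand of some $H(Z)$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{ThmLoc} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is clear. Under (4), the objects $H(Y')$ and $H(Y'')$ of Theorem \ref{ThmConv} must be zero. Then $Y',Y''\in\N$ by Theorem \ref{ThmKer}, which gives (1).
\end{proof}

\begin{rem}
The assumption on simple objects cannot be omitted. If $\B=\mod k$ for a field $k$ and $\N=0$, then $H$ is an equivalence, but $\N$ is not ample.
\end{rem}

\section{Relation with coherent functors}\label{Sec_Coh}

Let $(\U,\V)$ be any cotorsion pair. In this section we take $\N=\V$, which need not be ample, and $H=H_{\V}$. We write $\Mod\U$ for the category of contravariant functors $\U\to\Ab$.

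\begin{defn}
Let $\dfc_{\B}\U\subseteq\Mod\U$ consist of the functors isomorphic to $\Cok\U(-,d)$, where $d\colon U_1\to U_0$ is a deflation in $\B$ with $U_0,U_1\in\U$. The cocone of $d$ is not required to lie in $\U$.
\end{defn}

\subsection{Objects associated with extensions}

For an $\EE$-triangle $A\xrightarrow{x}B\to C\overset{\delta}{\dashrightarrow}$, put $K(\delta)=\Ker H(x)\subseteq H(A)$. For a morphism of $\EE$-extensions $(a,c)\colon\delta\to\delta'$, the morphism $H(a)$ restricts to $K(a,c)\colon K(\delta)\to K(\delta')$. If $c^{\ast}\delta'=0$, then $a_{\ast}\delta=0$, so $a$ factors through $x$. Thus
\begin{equation}\label{Kzero}
c^{\ast}\delta'=0\quad\Longrightarrow\quad K(a,c)=0.
\end{equation}
In particular $K(a,c)$ depends only on $c$. The next lemma adapts the known construction of kernels and cokernels of defects; compare \cite{O1} and \cite[Proposition 3.11]{S}.

\begin{lem}\label{LemK}
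Let $\delta$ be as above.
\begin{enumerate}
\item For any $a\colon A\to A'$, the morphism $K(a,1)\colon K(\delta)\to K(a_{\ast}\delta)$ is epic.
\item For any $(a,c)\colon\delta\to\delta'$, there are morphisms $\kappa\to\delta$ and $\delta'\to\gamma$ for which $0\to K(\kappa)\to K(\delta)\to K(\delta')\to K(\gamma)\to0$ is exact.
\end{enumerate}
\end{lem}
\begin{proof}
We use the notation of Fact \ref{FactPO} (1).

(1) The subobject $K(a_{\ast}\delta)\oplus0$ of $H(A')\oplus H(B)$ is killed by $H\svech{x'}{h}$, so it lies in the image of $H\svecv{-a}{x}$. Its inverse image is contained in $K(\delta)$.

(2) Put $\kappa=y'^{\ast}\delta$, with the morphism $(1,y')\colon\kappa\to\delta$. Then $K(\kappa)=\Ker H(a)\cap\Ker H(x)$ is the kernel of $K(a,c)$. By (1), the image of $K(a,c)$ is $K(a_{\ast}\delta)=\Ker H(x')$. Put $\gamma=x'_{\ast}\delta'$. Then $K(x',1)\colon K(\delta')\to K(\gamma)$ is epic by (1), and its kernel $K(\delta')\cap\Ker H(x')$ is that image.
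\end{proof}

Let $\mathcal E$ be the category of $\EE$-triangles whose second and third terms lie in $\U$, with the morphisms of $\EE$-extensions as morphisms.

\begin{lem}\label{LemApp}
For each $\delta$ there are $\delta^{\circ}\in\mathcal E$ and $\rho\colon\delta^{\circ}\to\delta$ such that $K(\rho)$ is invertible. Moreover, for each $\beta\colon\varepsilon\to\delta$ with $\varepsilon\in\mathcal E$, there is $\beta^{\circ}\colon\varepsilon\to\delta^{\circ}$ with $K(\rho\beta^{\circ})=K(\beta)$.
\end{lem}
\begin{proof}
Take a $\V$-deflation $c\colon U_0\to C$ with $U_0\in\U$. By Fact \ref{FactNP}, $c^{\ast}\delta$ is realized by $A\xrightarrow{m}M\to U_0$, where $x=e_1m$ for a $\V$-deflation $e_1$. As $H(e_1)$ is monic, $K(c^{\ast}\delta)=K(\delta)$.

Take a $\V$-deflation $U_1\to M$ with $U_1\in\U$. By (ET4)$^{\op}$, we get an $\EE$-triangle $A^{\circ}\to U_1\to U_0\overset{\delta^{\circ}}{\dashrightarrow}$ and a $\V$-deflation $a\colon A^{\circ}\to A$ with $a_{\ast}\delta^{\circ}=c^{\ast}\delta$. Put $\rho=(a,c)$. Then $K(\rho)$ is monic since $H(a)$ is, and epic by Lemma \ref{LemK} (1).

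Let $\varepsilon$ be realized by $X\to U_1'\to U_0'$, and write $\beta=(a',c')$. Since $\EE(\U,\V)=0$, we have $c'=cc''$ for some $c''$. For the same reason, the middle component $U_1'\to M$ of a realization of $(a',c'')\colon\varepsilon\to c^{\ast}\delta$ lifts to $U_1$. Now (ET3)$^{\op}$ gives $\beta^{\circ}=(a'',c'')\colon\varepsilon\to\delta^{\circ}$, and $K(\rho\beta^{\circ})=K(\beta)$ by \eqref{Kzero}.
\end{proof}

\subsection{Description of the heart}

\begin{thm}\label{ThmCoh}
For any cotorsion pair $(\U,\V)$, the subcategory $\dfc_{\B}\U\subseteq\Mod\U$ is closed under kernels and cokernels, and $X\mapsto\EE(-,X)|_{\U}$ induces an equivalence
\[ \A_{\V}\overset{\simeq}{\longrightarrow}\dfc_{\B}\U. \]
\end{thm}
\begin{proof}
The functor $X\mapsto\EE(-,X)|_{\U}$ is cohomological and vanishes on $\V$, so it extends to an exact functor $\Phi\colon\A_{\V}\to\Mod\U$. Put $D=\Phi K\colon\mathcal E\to\Mod\U$. If $\varepsilon\in\mathcal E$ has the deflation $d$, then $D(\varepsilon)\cong\Cok\U(-,d)$ by Fact \ref{FactEx}, and $D(a,c)$ is the morphism induced by $c$. Thus $D$ has the essential image $\dfc_{\B}\U$.

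The functor $D$ is full. Indeed, a morphism of cokernels lifts to a commutative square in $\U$, to which (ET3)$^{\op}$ applies. If $(a,c)\colon\varepsilon\to\varepsilon'$ satisfies $D(a,c)=0$, then $c$ factors through the deflation of $\varepsilon'$, so $K(a,c)=0$ by \eqref{Kzero}. Hence there is a functor $\Psi\colon\dfc_{\B}\U\to\A_{\V}$ with $\Psi D\cong K$ on $\mathcal E$, and $\Phi\Psi$ is isomorphic to the inclusion.

By Lemmas \ref{LemK} and \ref{LemApp}, each morphism $\varepsilon\to\varepsilon'$ in $\mathcal E$ extends to a sequence $\kappa^{\circ}\to\varepsilon\to\varepsilon'\to\gamma^{\circ}$ in $\mathcal E$ for which
\[ 0\to K(\kappa^{\circ})\to K(\varepsilon)\to K(\varepsilon')\to K(\gamma^{\circ})\to0 \]
is exact. The same then holds for $D$. So $\dfc_{\B}\U$ is closed under kernels and cokernels, and $\Psi$ is exact.

For $X\in\B$, choose an $\EE$-triangle $X\to V^X\to U^X\overset{\delta_X}{\dashrightarrow}$ with $V^X\in\V$, $U^X\in\U$. Then $K(\delta_X)=H(X)$, so Lemma \ref{LemApp} gives an isomorphism $\theta_X\colon K(\delta_X^{\circ})\to H(X)$. In particular $\Phi H(X)\in\dfc_{\B}\U$. By the description of objects in Fact \ref{FactFree}, all the values of $\Phi$ lie in $\dfc_{\B}\U$.

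Any $f\colon X\to X'$ extends to a morphism $\delta_X\to\delta_{X'}$, by $\EE(U^X,V^{X'})=0$ and (ET3). By Lemma \ref{LemApp}, $\theta_{X'}^{-1}H(f)\theta_X$ is therefore the image under $K$ of a morphism in $\mathcal E$. Hence the natural isomorphism $\Psi\Phi K\cong K$ on $\mathcal E$ gives, through $\theta$, a natural isomorphism $\Psi\Phi H\cong H$. As $\Psi\Phi$ is exact, the universal property shows $\Psi\Phi\cong\id$.
\end{proof}

For triangulated categories, a description of the following kind is due to Ogawa \cite{O1}.

\begin{cor}\label{CorCoh}
The heart of any cotorsion pair $(\U,\V)$ satisfies
\[ \underline\h\ \simeq\ \dfc_{\B}\U\big/\big\langle\,\EE(-,U)|_{\U}\ \big|\ U\in\U\,\big\rangle. \]
If $\B$ has enough projectives, and $\mathcal P$ is the subcategory of projectives, then $\dfc_{\B}\U$ is the category $\mod(\U/[\mathcal P])$ of finitely presented functors on $\U/[\mathcal P]$.
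\end{cor}
\begin{proof}
The smallest extension-closed subcategory containing $\U$ and $\V$ is $\U\ast\V$. So the equivalence follows from Theorem \ref{ThmLN}, Proposition \ref{PropSerre} (1) and Theorem \ref{ThmCoh}.

Note that $\mathcal P\subseteq\U$. If $d\colon U_1\to U_0$ is a deflation, the image of $\U(-,d)$ contains $[\mathcal P](-,U_0)$, so the cokernel lies in $\mod(\U/[\mathcal P])$. Conversely, given $f\colon U_1\to U_0$ in $\U$, take a deflation $p\colon P\to U_0$ with $P\in\mathcal P$. Then $d=\svech{f}{p}$ is a deflation by Fact \ref{FactPO} (2), and $\Cok\U(-,d)$ is the functor on $\U/[\mathcal P]$ presented by $f$.
\end{proof}

\begin{rem}
Put $\K=\add(\U\ast\V)$ and $\C=\{X\mid\EE(X,\K)=0\}$. If $(\C,\K)$ is a cotorsion pair, Theorems \ref{ThmLN} and \ref{ThmCoh} give $\underline\h\simeq\A_{\K}\simeq\dfc_{\B}\C$. When $\B$ has enough projectives, this is the equivalence $\underline\h\simeq\mod(\C/[\mathcal P])$ of \cite[Proposition 4.15]{LN}.
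\end{rem}

\begin{thebibliography}{MNO}

\bibitem[AN]{AN} N. Abe, H. Nakaoka, {\it General heart construction on a triangulated category (II): Associated cohomological functor}, arXiv:0910.2539.

\bibitem[A]{A} M. Adelman, {\it Abelian categories over additive ones}, J. Pure Appl. Algebra {\bf 3} (1973), 103--117.

\bibitem[BBD]{BBD} A. A. Beilinson, J. Bernstein, P. Deligne, {\it Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem[Be]{Be} A. Beligiannis, {\it Relative homological algebra and purity in triangulated categories}, J. Algebra {\bf 227} (2000), 268--361.

\bibitem[BS]{BS} M. V. Bondarko, V. A. Sosnilo, {\it A Nullstellensatz for triangulated categories}, arXiv:1508.04427.

\bibitem[BM]{BM} A. B. Buan, B. R. Marsh, {\it From triangulated categories to module categories via localization II: calculus of fractions}, J. Lond. Math. Soc. (2) {\bf 86} (2012), 152--170.

\bibitem[F1]{F1} P. Freyd, {\it Abelian categories}, Harper and Row, New York, 1964.

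\bibitem[F2]{F2} P. Freyd, {\it Representations in abelian categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 95--120.

\bibitem[KZ]{KZ} S. Koenig, B. Zhu, {\it From triangulated categories to abelian categories: cluster tilting in a general framework}, Math. Z. {\bf 258} (2008), 143--160.

\bibitem[K]{K} H. Krause, {\it Cohomological quotients and smashing localizations}, Amer. J. Math. {\bf 127} (2005), 1191--1246.

\bibitem[L1]{L1} Y. Liu, {\it Hearts of twin cotorsion pairs on exact categories}, arXiv:1302.5187.

\bibitem[L2]{L2} Y. Liu, {\it Half exact functors associated with cotorsion pairs on exact categories}, arXiv:1305.1433.

\bibitem[LN]{LN} Y. Liu, H. Nakaoka, {\it Hearts of twin cotorsion pairs on extriangulated categories}, J. Algebra {\bf 528} (2019), 96--149; arXiv:1702.00244.

\bibitem[LYZ]{LYZ} Y. Liu, W. Yang, P. Zhou, {\it Largest exact structures and almost split sequences on hearts of twin cotorsion pairs}, arXiv:2306.06616.

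\bibitem[MNO]{MNO} N. Mochizuki, H. Nakaoka, Y. Ogawa, {\it Extended heart construction (I): The heart of $n$-cotorsion pairs on triangulated categories}, arXiv:2608.03212.

\bibitem[MO]{MO} N. Mochizuki, Y. Ogawa, {\it An enhanced extriangulated subquotient}, arXiv:2505.15534.

\bibitem[N]{N} H. Nakaoka, {\it General heart construction on a triangulated category (I): Unifying $t$-structures and cluster tilting subcategories}, Appl. Categ. Structures {\bf 19} (2011), 879--899.

\bibitem[NP]{NP} H. Nakaoka, Y. Palu, {\it Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. {\bf 60} (2019), 117--193.

\bibitem[O1]{O1} Y. Ogawa, {\it Auslander's defects over extriangulated categories: an application for the General Heart Construction}, arXiv:1911.00259.

\bibitem[O2]{O2} Y. Ogawa, {\it Localization of triangulated categories with respect to extension-closed subcategories}, arXiv:2205.12116.

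\bibitem[R]{R} W. Rump, {\it Almost abelian categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. {\bf 42} (2001), 163--225.

\bibitem[S]{S} A. Sakai, {\it Relative extriangulated categories arising from half exact functors}, arXiv:2111.14419.

\end{thebibliography}

\end{document}
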